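# An elementary proof of the throughput phase transition in ultra-dense cellular networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Andrews showed that the potential throughput of a Poisson cellular network with multi-slope path loss has three scaling regimes, determined by the near-field path loss exponent. We give a short proof from two applications of Markov's inequality, with no formula for the coverage probability. It covers noise, any number of slopes and general fading, and it supplies the matching upper bound in the sublinear regime. A separate supplement finds the exact constants and settles their conjectures for the borderline exponents: the conjecture at 1 is true, and the conjecture at 2 is false.

## 1. The theorem and previous work

### Model

Base stations form a Poisson process of intensity $\lambda$ in the plane. A station at $x$ delivers power $h_x\ell(|x|)$ to a user at the origin. The gains $h_x\ge 0$ are i.i.d. with mean 1 and are independent of the positions. *Rayleigh fading* means that they are exponential.

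The user is served by the nearest station. Let $R$ be its distance, $h$ its gain, and $I$ the total power received from all other stations. Fix a threshold $T>0$ and a noise power $\sigma^2\ge0$. The *coverage probability* and the *potential throughput* are

$$
P(\lambda)=\mathbb P\big(h\,\ell(R)>T(\sigma^2+I)\big),\qquad \tau(\lambda)=\lambda P(\lambda)\log_2(1+T).
$$

A *multi-slope path loss* is a continuous piecewise power law $\ell$, equal to $r^{-\alpha_0}$ near 0, with successive exponents $0\le\alpha_0\le\dots\le\alpha_n$. As in [1, Definition 3 and Remark 3], we require $\alpha_n>2$, since otherwise the interference is infinite. The *dual-slope* model is the case $n=1$.

> **Theorem (Zhang and Andrews [1, Theorems 3 and 6]).** Under Rayleigh fading and dual- or multi-slope path loss, as $\lambda\to\infty$, the potential throughput
>
> 1. grows linearly if $\alpha_0>2$;
> 2. grows at rate $\lambda^{2-2/\alpha_0}$ if $1<\alpha_0<2$;
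> 3. tends to zero if $\alpha_0<1$.

### Previous proofs

The proof in [1] has a separate argument for each part.

- Part 1 uses a pathwise comparison with single-slope networks, proved by cases in their Appendix A, and the single-slope result of Andrews, Baccelli and Ganti [2].
- Part 2 starts from a nested integral for $P(\lambda)$, obtained from the Poisson generating functional and Rayleigh fading. It estimates the inner integral, splits into two ranges of $T$, and evaluates incomplete gamma functions (Appendix E). This gives the lower bound $\tau=\Omega(\lambda^{2-2/\alpha_0})$. A matching upper bound is not proved.
- Part 3 truncates the same integral and constructs an integrable majorant for dominated convergence (Appendices B and E).

Noise is handled by remarking that dense networks are interference-limited, and the multi-slope version is stated without a separate proof. The authors conjecture that $\tau$ has a finite limit at $\alpha_0=1$ and grows linearly at $\alpha_0=2$.

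Gupta, Zhang and Andrews [3] extend the theorem to higher dimensions by reducing to [1]. Nguyen and Kountouris [4] classify limiting behaviour under general fading in a different model, with strongest-station association in a bounded domain. They use regular variation and extreme value theory. AlAmmouri, Andrews and Baccelli [5] prove $\tau\to0$ for a broad class of bounded path losses, corresponding here to $\alpha_0=0$. They use a law of large numbers and uniform integrability. I know of no earlier proof of all three parts that is simpler than the one in [1].

### What is new

We need only the following properties of the measurable function $\ell\ge0$. For some $\alpha\ge0$ and $\rho>0$,

$$
\ell(r)=r^{-\alpha}\ \text{ for } r\le\rho,\qquad \ell(r)\le r^{-\alpha}\ \text{ for all } r,\qquad \int_\rho^\infty \ell(r)\,r\,dr<\infty. \tag{L}
$$

Every multi-slope path loss satisfies (L) with $\alpha=\alpha_0$. Indeed, $r^{\alpha_0}\ell(r)$ equals 1 near 0 and is nonincreasing, and the integral converges because $\alpha_n>2$.

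**Theorem 1.** *Assume (L), and let $\lambda\to\infty$.*

- *(a) If $\alpha>2$, then $\tau(\lambda)=\Theta(\lambda)$.*
- *(b) If $0<\alpha<2$ and $\mathbb E[h^{2/\alpha}]<\infty$, then $\tau(\lambda)=\Theta(\lambda^{2-2/\alpha})$.*
- *(c) If $\alpha=0$, then $\tau(\lambda)\to0$.*

Exponential gains have all moments, and $2-2/\alpha<0$ when $0<\alpha<1$. So Theorem 1 contains the whole Zhang–Andrews theorem, with "rate" understood as a two-sided bound. Its proof, in Section 2, is the main contribution.

The next result is a supplement and is not used to prove Theorem 1.

**Theorem 2.** *Assume (L), $0<\alpha\le2$ and $\mathbb E[h^{2/\alpha}]<\infty$. As $\lambda\to\infty$,*

$$
P(\lambda)\sim
\begin{cases}
\dfrac{\pi\,\mathbb E[h^{2/\alpha}]}{(TL)^{2/\alpha}}\;\lambda^{1-2/\alpha} & \text{if }\alpha<2,\ \text{ where } L=2\pi\displaystyle\int_0^\infty\ell(r)\,r\,dr,\\[3mm]
\dfrac{1}{T\ln\lambda} & \text{if }\alpha=2.
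\end{cases}
$$

The tools are classical. Bounding outage probabilities by Markov's inequality is standard in the study of transmission capacity [6]. The tail of the power from the nearest station is familiar from work on SIR asymptotics, for example [7]. The approximation $I\approx L\lambda$ behind Theorem 2 appears for bounded path loss in [5].

## 2. Proof of Theorem 1

We use two textbook facts [8]. The areas $\pi|x|^2$, over all stations $x$, form a Poisson process of rate $\lambda$ on the half-line. Its first point is exponentially distributed, so

$$
\mathbb P(R<r)=1-e^{-\pi\lambda r^2}\le\pi\lambda r^2. \tag{1}
$$

After its first point the process starts afresh, so

$$
\mathbb E[\,I\mid R=r\,]=2\pi\lambda\int_r^\infty\ell(u)\,u\,du. \tag{2}
$$

The serving gain $h$ is independent of $(R,I)$. Put $p=\mathbb P(h\ge1)$, which is positive because $\mathbb Eh=1$.

### Lower bound: a close enough server beats the interference

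Let $\alpha>0$ with $\alpha\ne2$, and put $\beta=\min(\alpha,2)$. For $r\le\rho$, the integral in (2) is $O(1)$ if $\alpha<2$ and $O(r^{2-\alpha})$ if $\alpha>2$. Hence there is a constant $C>0$ such that

$$
\mathbb E[\,\sigma^2+I\mid R=r\,]\le C\lambda r^{\beta-\alpha}\qquad(r\le\rho,\ \lambda\ge1).
$$

Put $\varepsilon=(2CT\lambda)^{-1/\beta}$, which is at most $\rho$ for large $\lambda$. For $r<\varepsilon$, Markov's inequality gives

$$
\mathbb P\big(T(\sigma^2+I)\ge r^{-\alpha}\mid R=r\big)\le CT\lambda r^{\beta}\le\tfrac12 .
$$

If this event fails and $h\ge1$, the user is covered. Therefore

$$
P(\lambda)\ge\frac p2\,\mathbb P(R<\varepsilon)=\frac p2\big(1-e^{-\pi\lambda\varepsilon^2}\big)=\Omega(\lambda^{1-2/\beta}).
$$

The last step holds because $\lambda\varepsilon^2$ is a constant multiple of $\lambda^{1-2/\beta}\le1$. This proves the lower bound in (b). Since $P\le1$, it also proves (a).

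### Upper bound: there are many interferers

Let $N$ count the stations within distance $\rho$ whose gain is at least 1. Then $N$ is Poisson with mean $m=p\pi\rho^2\lambda$. Markov's inequality applied to $2^{-N}$ gives

$$
\mathbb P(N-1<m/2)\le 2^{1+m/2}\,\mathbb E[2^{-N}]=2\,(2/e)^{m/2}.
$$

Each of these stations delivers power at least $\rho^{-\alpha}$, and at most one of them is the server. So if $N-1\ge m/2$, then $TI\ge\kappa\lambda$, where $\kappa=Tp\pi\rho^{2-\alpha}/2$. Since $\ell(R)\le R^{-\alpha}$,

$$
P(\lambda)\le 2\,(2/e)^{m/2}+\mathbb P\big(hR^{-\alpha}>\kappa\lambda\big).
$$

The first term is exponentially small in $\lambda$. If $\alpha>0$, condition on $h$ and apply (1) to the second term:

$$
\mathbb P\big(R<(h/(\kappa\lambda))^{1/\alpha}\big)\le\pi\lambda\,\mathbb E[h^{2/\alpha}]\,(\kappa\lambda)^{-2/\alpha}.
$$

This proves the upper bound in (b). If $\alpha=0$, the second term is $\mathbb P(h>\kappa\lambda)$, which is $o(1/\lambda)$ because $\mathbb Eh<\infty$. This proves (c). ∎

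## 3. Remarks on the proof

**What has been removed.** Section 2 uses no coverage formula, generating functional, special function or comparison with another network. It does not distinguish ranges of $T$. The noise and all slopes after the first are absorbed into the single constant $C$.

**Where the two thresholds come from.** The threshold $\alpha=2$ is where $r^{-\alpha}$ stops being integrable near the origin of the plane. Below it, the interference has order $\lambda$, so the server must be within distance about $\lambda^{-1/\alpha}$. This has probability about $\lambda\cdot\lambda^{-2/\alpha}$. Throughput carries one more factor of $\lambda$, and the resulting exponent $2-2/\alpha$ changes sign at $\alpha=1$.

## 4. Supplement: proof of Theorem 2

We keep the same comparison of signal with interference, but now determine the interference up to a factor $1+o(1)$.

In this section only, we use Campbell's theorem for a marked Poisson process [8]. If $Z=\sum_x f(x,h_x)$, where $f\ge0$ is bounded and $\int\mathbb Ef(x,h)\,dx<\infty$, then for $\theta\ge0$,

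$$
\mathbb EZ=\lambda\!\int\!\mathbb Ef\,dx,\qquad \operatorname{Var}Z=\lambda\!\int\!\mathbb E[f^2]\,dx,\qquad \mathbb Ee^{-\theta Z}=\exp\Big(-\lambda\!\int\!\mathbb E[1-e^{-\theta f}]\,dx\Big). \tag{3}
$$

Put $\delta=2/\alpha$. Let $X=h\ell(R)$ be the signal and $J=X+I$ the total received power. Define

$$
b=L\lambda\quad(\alpha<2),\qquad b=\pi\lambda\ln\lambda\quad(\alpha=2).
$$

In both cases $\lambda b^{-\delta}\to0$, and Theorem 2 is the assertion

$$
P(\lambda)\sim\pi\lambda\,\mathbb E[h^\delta]\,(Tb)^{-\delta}. \tag{4}
$$

### Step 1: the signal

If $s=s(\lambda)>0$ satisfies $\lambda s^{-\delta}\to0$, then

$$
\mathbb P(X>s)\sim\pi\lambda\,\mathbb E[h^\delta]\,s^{-\delta}. \tag{5}
$$

Indeed, (L) gives

$$
\{R<\min(\rho,(h/s)^{1/\alpha})\}\subseteq\{X>s\}\subseteq\{R<(h/s)^{1/\alpha}\}.
$$

By (1), the ratio $\mathbb P(X>s\mid h)/(\pi\lambda s^{-\delta})$ is at most $h^\delta$ and tends to $h^\delta$. Dominated convergence gives (5).

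### Step 2: the interference

We claim that for each fixed $0<\eta<1$,

$$
\mathbb P\big(J>(1+\eta)b\big)\to0,\qquad \mathbb P\big(I<(1-\eta)b\big)=o(\lambda b^{-\delta}). \tag{6}
$$

Put $k=(b\lambda^{-1/\delta})^{1/2}$ and $t=b/k$. Then $k\to\infty$ and $t\to\infty$, and

$$
\lambda b^{-\delta}=k^{-2\delta},\qquad \lambda t^{-\delta}=k^{-\delta}.
$$

Cap each received power at $t$, and let $Z=\sum_x\min(h_x\ell(|x|),t)$. By (3),

$$
\mathbb EZ=\lambda\,\mathbb E\,G_t(h),\qquad\text{where } G_t(g)=2\pi\int_0^\infty\min(g\,\ell(r),t)\,r\,dr .
$$

*The mean.* We show that $\mathbb EZ\sim b$. If $\alpha<2$, this follows by monotone convergence as $t\to\infty$.

If $\alpha=2$, fix $g>0$ and take $t$ large. Splitting the integral at $\sqrt{g/t}$ and at $\rho$ gives

$$
G_t(g)=\pi g+\pi g\ln(\rho^2t/g)+O(g).
$$

Thus $G_t(g)/\ln t\to\pi g$, and this also holds for $g=0$. Since $G_t(g)\le(1+g)G_t(1)$, dominated convergence gives $\mathbb E\,G_t(h)\sim\pi\ln t$. Here $t=\lambda\sqrt{\pi\ln\lambda}$, so $\ln t\sim\ln\lambda$, and again $\mathbb EZ\sim b$.

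*The upper tail.* By (3), $\operatorname{Var}Z\le t\,\mathbb EZ=o(b^2)$. Hence $Z/b\to1$ in probability.

Moreover, $J=Z$ unless some station delivers power greater than $t$. By (L), the expected number of such stations is at most $\pi\lambda\,\mathbb E[h^\delta]\,t^{-\delta}$, which tends to 0. This proves the first claim in (6).

*The lower tail.* For $0\le u\le1$ we have $1-e^{-\eta u}\ge(\eta-\eta^2/2)u$. So (3) gives

$$
\mathbb Ee^{-\eta Z/t}\le\exp\big(-(\eta-\eta^2/2)\,\mathbb EZ/t\big).
$$

Now $I\ge Z-t$ and $\mathbb EZ/t\sim k$. By Markov's inequality,

$$
\mathbb P\big(I<(1-\eta)b\big)\le e^{\eta((1-\eta)k+1)}\,\mathbb Ee^{-\eta Z/t}\le e^{-(\eta^2/2+o(1))k}=o(k^{-2\delta}).
$$

This proves the second claim in (6).

### Step 3: comparison

Given $(R,h)$, the interferers form a marked Poisson process with a disc removed. So the conditional law of $I$ is stochastically dominated by the unconditional law of $J$. Therefore

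$$
P(\lambda)\ge\mathbb P\big(X>T(\sigma^2+(1+\eta)b)\big)\;\mathbb P\big(J\le(1+\eta)b\big).
$$

In the other direction,

$$
P(\lambda)\le\mathbb P\big(X>T(1-\eta)b\big)+\mathbb P\big(I<(1-\eta)b\big).
$$

By (5) and (6), the ratio of $P(\lambda)$ to the right side of (4) has lower limit at least $(1+\eta)^{-\delta}$ and upper limit at most $(1-\eta)^{-\delta}$. Letting $\eta\downarrow0$ proves (4). ∎

### The two conjectures

Consider the dual-slope model with breakpoint $R_c$. For $\alpha_0<2$,

$$
L=2\pi R_c^{\,2-\alpha_0}\Big(\frac1{2-\alpha_0}+\frac1{\alpha_1-2}\Big).
$$

Under Rayleigh fading, $\mathbb E[h^\delta]=\Gamma(1+\delta)$. For $1\le\alpha_0<2$ and $T\ge1-\alpha_0/2$, the constant in Theorem 2 then equals the one in the noiseless lower bound of [1, Appendix E]. That bound is therefore asymptotically exact in this range.

**At $\alpha_0=1$ the conjecture is true.** Under Rayleigh fading,

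$$
\lim_{\lambda\to\infty}\tau(\lambda)=\frac{\log_2(1+T)}{2\pi T^2R_c^2}\Big(\frac{\alpha_1-2}{\alpha_1-1}\Big)^2 .
$$

**At $\alpha_0=2$ the conjecture is false.** This case includes the two-ray model, with exponents 2 and 4. For every fading law of mean 1, and whatever the later slopes and breakpoints,

$$
\tau(\lambda)\sim\frac{\log_2(1+T)}{T}\cdot\frac{\lambda}{\ln\lambda}.
$$

The growth falls short of linear by a logarithmic factor.
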